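\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Projective coverings]{Projective coverings of proper Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simpson's covering theorem for smooth proper
Deligne-Mumford stacks, by perturbing the equations of an \'etale chart and
applying Hensel's lemma. The argument also works for singular stacks.
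\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the question of how much structure theory is needed
in order to cover a Deligne-Mumford stack by projective varieties.

Proper coverings of stacks by schemes go back to the Chow lemma of Deligne and
Mumford \cite[4.12]{DM}; see \cite{LMB} \cite{KV} \cite{Olsson} for later
versions. To descend objects such as harmonic metrics, one wants control over
every point of the base. A morphism $\phi:Z\rightarrow X$ is called
{\em surjective where \'etale} if its \'etale locus maps onto $X$. The main
covering theorem of Simpson's paper on local systems
\cite[Theorem 5.4]{Simpson} provides such a morphism for each smooth proper
DM-stack $X$, with $Z$ a finite disjoint union of smooth projective varieties.
His nonabelian Hodge correspondence for these stacks is built on it, and so is
the recent work of Chowdhury, Costantini and Patel on ball quotients
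\cite{CCP}. We give a new proof of the covering theorem, Theorem
\ref{maincovering} below. The applications depend only on its statement and
will not be repeated here.

The original proof compactifies an \'etale chart over the coarse moduli space
of Keel and Mori \cite{KM}. The compactification is an algebraic space, which
is resolved, made projective by the Chow lemma of Raynaud and Gruson
\cite{RG}, and resolved again. The local quotient structure of $X$ is then used
to extend the map over a root stack along the boundary. Finally that root stack
is covered by means of Kawamata's lemma \cite{Kawamata}. There are now general
theorems on the indeterminacy of rational maps to stacks, due to Rydh
\cite[Theorem 3.3]{RydhFlat} and Jeon \cite[Theorem 1.3]{Jeon}, which can
replace some of these steps. They rest on flatification or on coarse moduli
spaces, and they too produce a stack which remains to be covered.

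We keep Simpson's plan of compactifying an \'etale neighborhood of one point at
a time, but write down the compactification directly. The tools are the
valuative criterion, Hensel's lemma and \'etale descent. Coarse moduli spaces,
local quotient presentations, flatification, Chow lemmas, normal crossings
divisors, root stacks and Kawamata coverings are not used. Hironaka's theorem
enters once, for an ordinary projective variety, and only to make $Z$ smooth.

The idea is as follows. Near the boundary $s=0$ of a compactification, the
problem of extending the map to $X$ can be expressed by a square system of
polynomial equations $f_i(y)=0$, Lemma \ref{equations}. One would like to
adjoin the solutions of this system. However, they may ramify or have poles at
the given point $u$. Normalize so that $s(u)=1$, and adjoin instead the
solutions of
$$
(1-s^N)f_i(y)+s^N(y_i^e-1)=0 .
$$
At $u$ these are tuples of roots of unity, so they are all defined on an
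\'etale neighborhood. Along $s=0$ the two systems agree to high order, so by
Newton's method one is solvable exactly when the other is. This is enough to
extend the map, Proposition \ref{localext}.

Smoothness of $X$ plays no part in that argument. We find in Theorem
\ref{singular} that every proper DM-stack, reduced or not, receives a
surjective-where-\'etale morphism from a projective scheme. This answers
\cite[Question 5.6]{Simpson}. We do not know a reference for that statement,
although over $\cc$ it may also be accessible by the stacky blow-ups of
\cite{RydhComp}.

The individual techniques are classical. Lemma \ref{newton} is a form of the
Newton lemma used by Tougeron, Artin \cite{Artin} and Elkik \cite{Elkik}.
Approximating an equation at one place while forcing it to split at another is
familiar from number theory, where one combines weak approximation with
Krasner's lemma. Taking the closure of a graph is borrowed from the usual proof
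of Chow's lemma, and Lemma \ref{glue} is a standard use of separatedness. Our
contribution is to apply the perturbation to the equations of a chart, which
removes the need for the structure theory.

{\em Conventions:}
Schemes and stacks are over $\cc$, and DM-stacks are of finite type. A morphism
to a stack {\em extends} a given one if its restriction is isomorphic to the
given one. Hensel's lemma is used in the following form
\cite[Theorem I.4.2]{Milne}: for a scheme \'etale over a henselian local ring,
each point with values in the residue field lifts to a section.

\section{Perturbation of equations}

A {\em system} over a ring $A$ will mean an $m$-tuple $f=(f_1,\ldots,f_m)$ of
elements of $A[y]=A[y_1,\ldots,y_m]$. Denote its Jacobian matrix by $Df$, and
put $J_f:=\det Df$. A {\em solution} in an $A$-algebra $B$ is a vector
$b\in B^m$ with $f(b)=0$. We will be interested in systems which are \'etale
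outside a locus $s=0$, in the sense that
\begin{equation}
\label{jac}
s^c\in (f_1,\ldots,f_m,J_f)\subset A[y]
\end{equation}
for some $c\geq 0$. Solvability of such a system near $s=0$ depends only on a
finite order approximation.

\begin{lemma}
\label{newton}
Suppose $B$ is a henselian local ring and $s$ is in its maximal ideal. Suppose
$f$ and $g$ are systems over $B$ such that $f$ satisfies \eqref{jac} and
$g\equiv f$ modulo $s^{2c+1}$. Then $f$ has a solution in $B$ if and only if
$g$ has one.
\end{lemma}
\begin{proof}
Let $b$ be a solution of one of the two systems, and call the other one $h$.
Modulo $s^{2c+1}$ we have $h(b)\equiv f(b)\equiv 0$ and
$J_h(b)\equiv J_f(b)$. Evaluating \eqref{jac} at $b$ shows that $J_h(b)$
divides $s^c(1-\beta s^{c+1})$ for some $\beta\in B$, hence it divides $s^c$.
Cramer's rule gives a matrix $M$ over $B$ with $Dh(b)M=s^c\cdot{\rm Id}$.

Write $h(b)=s^{2c+1}\alpha$ with $\alpha\in B^m$. For new variables
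$z=(z_1,\ldots,z_m)$, Taylor expansion gives
$$
h(b+s^cMz)=s^{2c}\bigl(s\alpha+z+Q(z)\bigr),
$$
where $Q\in B[z]^m$ has only terms of degree at least $2$. Over the residue
field, the system $s\alpha+z+Q(z)$ vanishes at $z=0$ and its Jacobian matrix
there is the identity. By Hensel's lemma it has a solution in $B$, so $h$ does
too.
\end{proof}

This leaves us free to change a system at a point where $s$ does not vanish.

\begin{lemma}
\label{perturb}
Suppose $A$ is a finitely generated $\cc$-algebra, $u$ is a closed point of
$\Spec A$, and $s\in A$ has $s(u)=1$. Given a system $f$ over $A$ and $N\geq 1$,
there exist a system $g\equiv f$ modulo $s^N$, an affine \'etale neighborhood
$W\rightarrow\Spec A[1/s]$ of $u$, and a finite set $\Sigma$ of solutions of
$g$ in $\Oo(W)$, with the following property. For any homomorphism from
$\Oo(W)$ to a field $K$, each solution of $g$ in $K$ is the image of an element
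of $\Sigma$.
\end{lemma}
\begin{proof}
Choose $e\geq 1$ greater than the total degrees of the $f_i$, and put
$$
g_i:=(1-s^N)f_i+s^N(y_i^e-1).
$$
In $A[1/s][y]/(g_1,\ldots,g_m)$ each $y_i^e$ is equal to a polynomial of total
degree less than $e$. By induction on the degree, this ring is spanned over
$A[1/s]$ by the $e^m$ monomials whose exponents are all less than $e$.
Therefore $g$ has at most $e^m$ solutions in any field over $A[1/s]$.

At $u$ the equations become $y_i^e=1$. They have $e^m$ solutions, and the
Jacobian is nonzero at each of them. By Hensel's lemma these lift to solutions
over an affine \'etale neighborhood $W$ of $u$; let $\Sigma$ be the set of
lifts. Shrink $W$ so that any two elements of $\Sigma$ differ by a unit in some
coordinate. Their images in $K$ are then $e^m$ distinct solutions, so there are
no others.
\end{proof}

\begin{example}
Take $A=\cc[s]$ and $f=(1-s)y^2-s$, which satisfies \eqref{jac} with $c=1$.
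The solutions $\pm\sqrt{s/(1-s)}$ ramify at $s=0$ and also at $s=1$. The
perturbed equation is
$$
(1-s^3)\bigl((1-s)y^2-s\bigr)+s^3(y^3-1)=0 .
$$
Its three solutions are regular and distinct at $s=1$. At $s=0$ one of them has
a pole, while the other two still behave like $\pm\sqrt{s}$.
\end{example}

\section{Equations for maps to a DM-stack}

Let $X$ be a proper DM-stack, and fix a surjective \'etale morphism
$a:V\rightarrow X$ with $V$ affine. Properness is used through the two
conditions which characterize it, see \cite[\S 4]{DM}. The first is that the
diagonal of $X$ is proper, hence finite since it is also unramified. The second
is the valuative criterion. As the finite extensions of $\cc((t))$ are the
fields $\cc((t^{1/d}))$, the criterion tells us that a map
$\Spec\cc((t))\rightarrow X$ extends after pullback to $\Spec\cc[[t^{1/d}]]$
for some $d$.

The next lemma translates these conditions into equations.

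\begin{lemma}
\label{equations}
Suppose $A$ is a finitely generated $\cc$-algebra, $s\in A$, and
$\xi:\Spec A[1/s]\rightarrow X$ is a morphism. Then there is a system $f$ over
$A$, satisfying \eqref{jac} for some $c$, such that:
\newline
$(a)$\, if $f$ has a solution in an $A$-algebra $B$ in which $s$ is not a zero
divisor, then the pullback of $\xi$ to $\Spec B[1/s]$ extends to $\Spec B$;
\newline
$(b)$\, for any $\cc$-algebra map $A\rightarrow\cc[[t]]$ which does not send
$s$ to zero, $f$ has a solution in $\cc[[t^{1/d}]]$ for some $d$.
\end{lemma}
\begin{proof}
The fiber product $\Spec A[1/s]\times_XV$ is \'etale over $\Spec A[1/s]$, and
finite over $\Spec A[1/s]\times V$. In particular it is affine, say equal to
$\Spec E$. Write
$$
E=A[1/s][y_1,\ldots,y_{m-1}]/I,
$$
where the first few variables $y_1,\ldots,y_r$ are the images of a set of
generators of the $\cc$-algebra $\Oo(V)$.

We recall how to make the presentation square, as in
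\cite[Tag 00U9]{Stacks}. Since $E$ is \'etale, the differential
$I/I^2\rightarrow\bigoplus_{i<m}E\,dy_i$ is an isomorphism. Choose $f_i\in I$
mapping to $dy_i$. By Nakayama's lemma there is $q\in 1+I$ with
$qI\subset(f_1,\ldots,f_{m-1})$. Setting $f_m:=qy_m-1$, we get
$$
E=A[1/s][y_1,\ldots,y_m]/(f_1,\ldots,f_m),
$$
and $J_f=q=1$ in $E$.

All elements of $E$ are integral over $A[1/s]\otimes\Oo(V)$. Rescale
$y_{r+1},\ldots,y_m$ by powers of $s$, so that every $y_i$ is integral over
$A\otimes\Oo(V)$. Then multiply the $f_i$ by powers of $s$, so that they come
from $A[y]$. These operations change $J_f$ by a power of $s$, so it is still a
unit in $E$. Thus $f_1,\ldots,f_m,J_f$ generate the unit ideal of $A[1/s][y]$,
which gives \eqref{jac}.

For $(a)$, a solution $b\in B^m$ defines a homomorphism $E\rightarrow B[1/s]$,
that is to say a lift $v:\Spec B[1/s]\rightarrow V$ of the pullback of $\xi$.
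Under $v^{\ast}$ the generators of $\Oo(V)$ go to $b_1,\ldots,b_r$, which lie in
the subring $B\subset B[1/s]$. Hence $v$ extends to $\Spec B$, and $a\circ v$
is the required extension.

For $(b)$, the valuative criterion extends the pullback of $\xi$ to a map
$\Spec B\rightarrow X$ with $B=\cc[[t^{1/d}]]$. This map lifts to $V$ by
Hensel's lemma, because $a$ is \'etale and surjective. At the generic point we
obtain a homomorphism $E\rightarrow\cc((t^{1/d}))$ which takes $A\otimes\Oo(V)$
into $B$. The images of the $y_i$ are integral over $B$, so they lie in $B$ and
form a solution of $f$.
\end{proof}

\section{Coverings by smooth projective varieties}

Let $j:W\hookrightarrow Z$ be a quasicompact open immersion. Recall that $W$ is
{\em schematically dense} if $\Oo_Z\rightarrow j_{\ast}\Oo_W$ is injective.
This property is preserved by \'etale base change, and for reduced $Z$ it just
means that $W$ is dense. Say that $\xi:W\rightarrow X$ {\em extends locally}
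over $Z$ if there is an \'etale covering $\{T_i\rightarrow Z\}$ such that the
pullback of $\xi$ to each $T_i\times_ZW$ extends to $T_i$.

The main step reduces the problem of extending a map to $X$ to that of
extending a map to a projective scheme.

\begin{proposition}
\label{localext}
Suppose $X$ is a proper DM-stack and $x\in X(\cc)$. Then there exist an affine
scheme $W$, an \'etale morphism $\xi:W\rightarrow X$ whose image contains $x$,
and a morphism $\psi:W\rightarrow Y$ to a projective scheme, with the following
property. If $W$ is a schematically dense open subset of a scheme $Z$ of finite
type, and if $\psi$ extends to $Z$, then $\xi$ extends locally over $Z$.
\end{proposition}
\begin{proof}
Lift $x$ to $u\in V$, and choose a closed embedding $V\subset\aaa^n$, with
$n\geq 1$, such that $u=(1,\ldots,1)$. Let $P\subset\pp^n$ be the schematic
closure, so $V$ is the open subset $t_0\neq 0$ in homogeneous coordinates
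$t_0,\ldots,t_n$. For $1\leq k\leq n$ let $P_k=\Spec A_k$ be the open subset
$t_k\neq 0$ of $P$, and put $s_k:=t_0/t_k$. Then
$$
u\in V\cap P_k=\Spec A_k[1/s_k],\qquad s_k(u)=1 .
$$
Apply Lemma \ref{equations} to the restriction of $a$ to $V\cap P_k$, obtaining
a system $f^k$ and an exponent $c_k$. Apply Lemma \ref{perturb} to $f^k$ with
$N=2c_k+1$, obtaining $g^k$, $W_k$ and $\Sigma_k$. Put
$$
W:=W_1\times_V\cdots\times_VW_n .
$$
This is an affine \'etale neighborhood of $u$ in $V$. Let $\xi$ be the
composition $W\rightarrow V\rightarrow X$, and let
$$
\psi:W\rightarrow Y:=P\times\pp^1\times\cdots\times\pp^1
$$
be the map whose first component is $W\rightarrow V\subset P$, and whose other
components are all the coordinates of all the elements of
$\Sigma_1,\ldots,\Sigma_n$.

Suppose $\psi$ extends to $Z$, with first component $\pi:Z\rightarrow P$. We
have to extend $\xi$ over an \'etale neighborhood of each closed point
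$p\in Z$. If $\pi(p)\in V$, use $a\circ\pi$. Otherwise $\pi(p)$ lies in some
$P_k$ and $s_k$ vanishes there. Fix this index $k$ and drop it from the
notations $A,s,f,g,\Sigma$.

Choose an irreducible curve in $Z$ through $p$ and meeting $W$. Normalizing and
completing gives an arc
$$
\gamma:\Spec\cc[[t]]\rightarrow Z
$$
with closed point at $p$ and generic point in $W$. The resulting map
$A\rightarrow\cc[[t]]$ sends $s$ to a nonzero element of the maximal ideal. By
Lemma \ref{equations}$(b)$, after replacing $t$ by a root we may assume that
$f$ has a solution in $\cc[[t]]$. By Lemma \ref{newton}, $g$ has one too. By
Lemma \ref{perturb} with $K=\cc((t))$, this solution of $g$ is
$\gamma^{\ast}(b)$ for some $b\in\Sigma$.

Each coordinate $b_i$ is a component of $\psi$, so it extends to a morphism
$Z\rightarrow\pp^1$. Its value at $p$ may be computed along $\gamma$, and it is
finite because $\gamma^{\ast}(b_i)\in\cc[[t]]$. Thus the $b_i$ are regular
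functions near $p$. They satisfy $g(b)=0$ there, since they do so on the
schematically dense subset $W$.

Now apply Lemma \ref{newton} in the other direction, over the henselization of
$\Oo_{Z,p}$. We find that $f$ has a solution in this ring, hence in $\Oo(T)$ for
some affine \'etale neighborhood $T\rightarrow\pi^{-1}(P_k)$ of $p$. The
function $s$ is invertible on the schematically dense subset $T\times_ZW$, so
it is not a zero divisor in $\Oo(T)$. Lemma \ref{equations}$(a)$ gives the
extension of $\xi$ over $T$.
\end{proof}

The local extensions glue under a mild condition on $Z$.

\begin{lemma}
\label{glue}
Suppose $j:W\hookrightarrow Z$ is a quasicompact open immersion such that
$\Oo_Z$ is a subsheaf of $j_{\ast}\Oo_W$ and is integrally closed in it; for
example $Z$ is smooth and $W$ is dense. Suppose $X$ is a separated DM-stack. If
$\xi:W\rightarrow X$ extends locally over $Z$, then it extends to $Z$.
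\end{lemma}
\begin{proof}
For $T$ \'etale over $Z$, the inclusion $j_T:T\times_ZW\hookrightarrow T$
satisfies the same hypothesis. This is clear in the smooth case, and in general
it holds because integral closure commutes with \'etale base change
\cite[Tag 03GV]{Stacks}. It follows that a section over $T\times_ZW$ of a
finite $T$-scheme $\Spec_T\Bb$ extends uniquely to $T$. Indeed, the section is
a homomorphism $\Bb\rightarrow(j_T)_{\ast}\Oo_{T\times_ZW}$, whose image is
integral over $\Oo_T$ and so is contained in $\Oo_T$.

Let $\xi_i:T_i\rightarrow X$ be the local extensions. Their identifications
with $\xi$ give isomorphisms $\xi_i\cong\xi_l$ over the inverse image of $W$ in
$T_i\times_ZT_l$. The scheme $\Isom(\xi_i,\xi_l)$ is finite over
$T_i\times_ZT_l$, being a pullback of the diagonal of $X$. Hence these
isomorphisms extend to $T_i\times_ZT_l$. By uniqueness of extensions over the
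triple products, they satisfy the cocycle condition. Since $X$ is a stack, the
$\xi_i$ descend to a morphism $Z\rightarrow X$ extending $\xi$.
\end{proof}

\begin{theorem}[Simpson]
\label{maincovering}
Every smooth proper DM-stack $X$ receives a surjective-where-\'etale morphism
$\phi:Z\rightarrow X$ from a finite disjoint union $Z$ of smooth projective
varieties.
\end{theorem}
\begin{proof}
For $x\in X(\cc)$ take $W$, $\xi$ and $\psi:W\rightarrow Y$ from Proposition
\ref{localext}. Note that $W$ is smooth, being \'etale over $X$. Choose an
immersion $\iota:W\rightarrow\pp^L$ and let $Z_0$ be the closure of $W$ under
the immersion
$$
(\iota,\psi):W\rightarrow\pp^L\times Y .
$$
This is a reduced projective scheme containing $W$ as a dense open subset. By
Hironaka's theorem \cite{Hironaka} there is a birational morphism
$Z_x\rightarrow Z_0$ with $Z_x$ smooth and projective, which is an isomorphism
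over the smooth locus. Thus $W$ is dense and open in $Z_x$, and the projection
to $Y$ extends $\psi$. By Proposition \ref{localext} and Lemma \ref{glue},
$\xi$ extends to a morphism $Z_x\rightarrow X$, which is \'etale on $W$.

As $x$ varies the open substacks $\xi(W)$ cover $X$, so finitely many of them
do. Let $Z$ be the disjoint union of the corresponding $Z_x$.
\end{proof}

\section{The singular case}

If $X$ is singular then so is any scheme which is \'etale and surjective over
it, so we can no longer ask for $Z$ to be smooth. The rest of the statement
remains true. In the proof, an integral closure takes the place of resolution
of singularities.

\begin{theorem}
\label{singular}
Every proper DM-stack $X$ receives a surjective-where-\'etale morphism
$\phi:Z\rightarrow X$ from a projective scheme. One can choose it so that its
\'etale locus is schematically dense in $Z$.
\end{theorem}
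\begin{proof}
Given $x\in X(\cc)$, take $W$, $\xi$, $\psi$ and $\iota$ as above, and let
$Z_0$ be the schematic closure of $W$ in $\pp^L\times Y$, with open immersion
$j:W\hookrightarrow Z_0$. By Proposition \ref{localext}, $\xi$ extends locally
over $Z_0$.

Let $\Aa$ be the integral closure of $\Oo_{Z_0}$ in $j_{\ast}\Oo_W$, and put
$Z_{\infty}:=\Spec_{Z_0}\Aa$. The map $Z_{\infty}\rightarrow Z_0$ is an
isomorphism over $W$, and $W\subset Z_{\infty}$ satisfies the hypothesis of
Lemma \ref{glue}. Pulling back the local extensions and applying that lemma, we
extend $\xi$ to $Z_{\infty}$.

When $W$ is not reduced, $Z_{\infty}$ need not be of finite type. However,
$\Aa$ is the filtered union of its coherent subalgebras $\Aa_{\lambda}$, so
$Z_{\infty}$ is the limit of the schemes
$Z_{\lambda}:=\Spec_{Z_0}\Aa_{\lambda}$. Each of these is finite over $Z_0$,
hence projective, and contains $W$ as a schematically dense open subset. A
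morphism to an algebraic stack of finite presentation, from a filtered limit of
noetherian schemes with affine transition maps, factors through one of the
terms \cite[Proposition 4.18]{LMB}. Thus $\xi$ extends to some $Z_{\lambda}$.
A finite disjoint union of such schemes gives $Z$, as in the smooth case.
\end{proof}

\begin{remark}
Theorem \ref{singular} holds over any algebraically closed field $k$, with no
tameness assumption on the stabilizers. In Lemma \ref{perturb} take $e$
invertible in $k$. In Lemma \ref{equations} and Proposition \ref{localext},
replace $\cc[[t^{1/d}]]$ by the normalization of $k[[t]]$ in a finite extension
of $k((t))$, which is again a power series ring over $k$. The proofs are
otherwise unchanged.
\end{remark}

\end{document}
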